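\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Minimum trace norm of arbitrary real and complex matrices with zero diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einollahzadeh showed that, for nonzero matrices of order $n$ with zero diagonal, the least ratio of the trace norm to the entry-wise $L^1$-norm is $\frac2n$ in the real symmetric case and $\tan(\frac{\pi}{2n})$ in the Hermitian case. We remove the assumption of self-adjointness. The least ratio is still $\frac2n$ for complex symmetric matrices, and it is $\tan(\frac{\pi}{2n})$ for arbitrary real matrices. For arbitrary complex matrices it is $1/\Lambda_n$, where $\Lambda_n$ is the largest possible eigenvalue of the distance matrix of $n$ points on a sphere of diameter one in $\R^3$. In particular the ratio is always at least $\frac{3}{2n}$, and $\frac32$ is best possible. The main step is to prove that, in the last two problems, every extremal matrix has rank at most two. By duality we obtain sharp bounds for the spectral distance from an arbitrary matrix to the diagonal matrices.
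\end{abstract}

\noindent{\it AMS Classification:} 15A42, 15A60, 52A40

\section{Introduction}

For a matrix $A=[a_{ij}]$, write $\norm{A}_1$ for the sum of the singular values (the trace norm, or energy), $\norm{A}_\infty$ for the largest singular value (the spectral norm), and $\norm{A}_{(1)}=\sum_{i,j}|a_{ij}|$. We ask how small $\norm{A}_1$ can be in comparison with $\norm{A}_{(1)}$ when the diagonal of $A$ vanishes.

The question goes back to Haemers \cite{haemers}, who conjectured that the Seidel matrix of a graph on $n$ vertices has trace norm at least $2n-2$. This was proved in \cite{akbari}, and a shorter proof is in \cite{short}. Einollahzadeh \cite{ein} extended it to the sharp inequalities
\begin{equation}\label{known}
\norm{A}_1\geq\frac2n\norm{A}_{(1)}
\qquad\text{and}\qquad
\norm{A}_1\geq\tan\Big(\frac{\pi}{2n}\Big)\norm{A}_{(1)},
\end{equation}
for real symmetric and for Hermitian matrices, respectively, of order $n$ with zero diagonal. He also noted that the problem can be posed in other spaces of matrices. We know of no solution for matrices without symmetry. The proofs of \eqref{known} use the positive and negative parts of $A$, which a general matrix does not have. Applying \eqref{known} to the Hermitian dilation of $A$, or to its Hermitian and skew-Hermitian parts, does not even give the elementary bound $\norm{A}_{(1)}\leq(n-1)\norm{A}_1$.

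We find the best constant when either or both of the hypotheses ``real'' and ``symmetric'' are dropped from the first inequality in \eqref{known}. The first hypothesis can be dropped at no cost.

\begin{theorem}\label{sym}
Every complex symmetric matrix $A$ of order $n>1$ with zero diagonal satisfies
\[\norm{A}_1\geq\frac2n\sum_{i,j}|a_{ij}|.\]
The constant is best possible for each $n$.
\end{theorem}

The proof also confirms the list of real symmetric equality cases proposed in \cite[Remark 1]{ein}; see Remark \ref{equality}. Our main results are the next two theorems, in which no symmetry is assumed. Put
\[S_n=\Big[\sin\frac{(i-j)\pi}{n}\Big]_{i,j=1}^n .\]

\begin{theorem}\label{real}
Every real matrix $A$ of order $n>1$ with zero diagonal satisfies
\[\norm{A}_1\geq\tan\Big(\frac{\pi}{2n}\Big)\sum_{i,j}|a_{ij}|,\]
with equality for $A=S_n$. For $n\geq3$, equality holds exactly for the matrices $cD_1PS_nP^TD_2$, where $c\in\R$, $P$ is a permutation matrix, and $D_1,D_2$ are diagonal with diagonal entries $\pm1$.
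\end{theorem}

Although real matrices and Hermitian matrices have the same constant, this constant does not serve for all complex matrices. Let $\Sp\subset\R^3$ be a sphere of diameter one, and define
\[\Lambda_n=\max_{z_1,\dots,z_n\in\Sp}\lambda_{\max}\big([\,|z_i-z_j|\,]_{i,j=1}^n\big),\]
where $\lambda_{\max}$ is the largest eigenvalue and distances are Euclidean.

\begin{theorem}\label{complex}
Every complex matrix $A$ of order $n>1$ with zero diagonal satisfies
\[\norm{A}_1\geq\frac1{\Lambda_n}\sum_{i,j}|a_{ij}|\geq\frac{3}{2n}\sum_{i,j}|a_{ij}|.\]
The first bound is attained by a nonzero matrix for each $n$, and only by matrices of rank at most two. Moreover $\Lambda_n=\sqrt{n(n-1)/2}$ for $n\leq4$, and
\[\frac{2n}{3}-\frac14\leq\Lambda_n\leq\frac{2n}{3}\qquad(n\geq4).\]
Hence $\frac32$ cannot be replaced by a larger absolute constant.
\end{theorem}

We do not evaluate $\Lambda_n$ in closed form for general $n$. That is an eigenvalue version of the classical problem of maximizing the sum of the distances between $n$ points on a sphere (cf.\ \cite{fejes,stolarsky}).

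As in \cite{ein}, each inequality has a dual form concerning approximation by diagonal matrices. For $\F=\R$ or $\C$, let $\mathcal D_n(\F)$ be the space of diagonal matrices of order $n$ over $\F$.

\begin{theorem}\label{dual}
Let $A$ be a matrix of order $n>1$ over $\F$. Then
\[\min_{D\in\mathcal D_n(\F)}\norm{A-D}_\infty\leq K\max_{i\neq j}|a_{ij}|,\]
where $K=\cot(\frac{\pi}{2n})$ if $\F=\R$, and $K=\Lambda_n\leq\frac{2n}3$ if $\F=\C$. If $A=A^T$, one can take $K=\frac n2$ over either field. All three constants are best possible for each $n$.
\end{theorem}

Section \ref{prelim} fixes notation, and Section \ref{symsec} proves Theorem \ref{sym}. Section \ref{extsec} derives inequalities satisfied by extremal matrices. In Sections \ref{realsec} and \ref{complexsec} we deduce from them that the rank is at most two, which reduces Theorems \ref{real} and \ref{complex} to problems on a circle and on a sphere. Section \ref{dualsec} proves Theorem \ref{dual}, and Section \ref{spheresec} contains the estimates for $\Lambda_n$.

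\section{Notation and preliminaries}\label{prelim}

Vectors are rows unless stated otherwise, and $|x|$ is the Euclidean norm. For a scalar $a\neq0$ we put $\sgn a=a/|a|$, and $\sgn0=0$. The space of matrices of order $n$ over $\F$ with zero diagonal is $\mathcal Z_n(\F)$. Deleting row $i$ and column $i$ from $A$ leaves the matrix $A^{(i)}$.

We regard spaces of matrices as real inner product spaces, with $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$ and associated norm $\norm{\cdot}_2$. Then $\mathcal Z_n(\F)=\mathcal D_n(\F)^\perp$. The following facts are standard \cite{bhatia,horn}.
\begin{itemize}
\item The norms $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are dual to each other.
\item $\norm{UV^*}_1\leq\norm{U}_2\norm{V}_2$ and $\norm{A^{(i)}}_1\leq\norm{A}_1$.
\item (Autonne--Takagi) A complex symmetric matrix can be written as $U\Sigma U^T$, with $U$ unitary and $\Sigma$ the diagonal matrix of its singular values.
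\end{itemize}

Define
\[c_n=\frac1n\cot\Big(\frac{\pi}{2n}\Big).\]
This sequence increases strictly from $c_1=0$ to the limit $\frac2\pi$. The next lemma is \cite[Lemma 5]{ein}, and for equal weights it is due to Fejes T\'oth \cite{fejes}. Since we need its equality case, we derive it from the isoperimetric inequality for polygons.

\begin{lemma}\label{circle}
Let $n>1$, let $(p_1,\dots,p_n)$ be a probability vector, and let $\theta_1,\dots,\theta_n\in\R$. Then
\[\sum_{i,j}p_ip_j|\sin(\theta_i-\theta_j)|\leq c_n.\]
Equality holds if and only if all $p_i$ equal $\frac1n$ and the $\theta_i$ are $n$ equally spaced points of $\R/\pi\mathbb Z$.
\end{lemma}

\begin{proof}
The Minkowski sum of $n$ plane segments with lengths $p_i$ and directions $\theta_i$ is a convex polygon with at most $2n$ sides, perimeter $2$ and area $\sum_{i<j}p_ip_j|\sin(\theta_i-\theta_j)|$. Among convex polygons with at most $2n$ sides and perimeter $2$, the largest area is $c_n/2$, and only the regular $2n$-gon attains it.
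\end{proof}

\section{Complex symmetric matrices}\label{symsec}

We follow the plan of \cite[Proposition 1]{ein}, with an exterior product in place of the Hadamard product. The first step extends \cite[Lemma 3]{ein}, which is the case of diagonal $N$.

\begin{lemma}\label{two}
If $N=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ is real and $\norm{N}_\infty\leq1$, then
\[|a-d+\ii(b+c)|\leq1-\det N,\]
with equality only if $\norm{N}_\infty=1$.
\end{lemma}

\begin{proof}
Let $s_1,s_2$ be the singular values of $N$. Both sides are nonnegative, and the square of the left side is $s_1^2+s_2^2-2\det N$. The square of the right side exceeds it by $(1-s_1^2)(1-s_2^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By the Autonne--Takagi factorization, $A=ZZ^T$ with $\norm{Z}_2^2=\norm{A}_1$. Since $a_{ii}=0$, the real and imaginary parts of the $i$-th row of $Z$ are orthogonal and have the same length $\rho_i$. So this row is $\rho_i(\xi_i+\ii\eta_i)$ for a real orthonormal pair $\xi_i,\eta_i$, and $\norm{A}_1=2\sum_i\rho_i^2$. The matrix
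\[N_{ij}=\begin{bmatrix}\xi_i\xi_j^T&\xi_i\eta_j^T\\ \eta_i\xi_j^T&\eta_i\eta_j^T\end{bmatrix}\]
is a product of two contractions, and its determinant is the inner product of $\xi_i\wedge\eta_i$ and $\xi_j\wedge\eta_j$. Lemma \ref{two} gives $|a_{ij}|\leq\rho_i\rho_j(1-\det N_{ij})$. Therefore
\[\norm{A}_{(1)}\leq\Big(\sum_i\rho_i\Big)^2-\Big|\sum_i\rho_i\,\xi_i\wedge\eta_i\Big|^2\leq n\sum_i\rho_i^2=\frac n2\norm{A}_1.\]
Equality holds for the matrix whose off-diagonal entries all equal $1$, which has trace norm $2n-2$.
\end{proof}

\begin{remark}\label{equality}
Suppose that a real symmetric $A\neq0$ gives equality. Let $A^+,A^-$ be its positive and negative parts, and use $Z=[\,(A^+)^{1/2}\;\;\ii(A^-)^{1/2}\,]$ in the proof. All $\rho_i$ must be equal, so we may scale them to $1$. Then $N_{ij}=\diag(A^+_{ij},A^-_{ij})$, and Lemma \ref{two} shows that for all $i,j$ we have $\xi_i=\pm\xi_j$ or $\eta_i=\pm\eta_j$. These are two equivalence relations on the indices. If the first has more than one class, then any two indices in different classes are related by the second, and by transitivity the second has only one class. Hence $A^+$ or $A^-$ equals $\varepsilon^T\varepsilon$ for some $\varepsilon\in\{\pm1\}^n$. Thus $A$ is a multiple of $\varepsilon^T\varepsilon-B$, where $B$ is positive semi-definite with unit diagonal and $\varepsilon B=0$. These are the examples in \cite[Remark 1]{ein}, where it was left open whether there are others.
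\end{remark}

\section{Extremal matrices}\label{extsec}

For a probability vector $p=(p_1,\dots,p_n)$, define
\[\Phi_p(A)=\sum_{i,j}\sqrt{p_ip_j}\,|a_{ij}|.\]
Weighted sums of this kind, maximized over the matrix and the weights together, are familiar from the theory of projection constants (cf.\ \cite{chalmers}).

Throughout this section $n>1$, all $p_i$ are positive, and $A$ maximizes $\Phi_p$ among the matrices in $\mathcal Z_n(\F)$ of trace norm one. We put $\lambda=\Phi_p(A)$ and $r=\operatorname{rank}A$. Take a singular value decomposition
\[A=X\Sigma Y^*,\qquad X^*X=Y^*Y=I_r,\qquad\Sigma=\diag(\sigma_1,\dots,\sigma_r)\]
over $\F$, with $\sigma_1\geq\dots\geq\sigma_r>0$. Let $x_i,y_i$ be the rows of $X,Y$, and put $u_i=x_i\Sigma^{1/2}$, $v_i=y_i\Sigma^{1/2}$. Then
\[a_{ij}=u_iv_j^*,\qquad u_iv_i^*=0,\qquad\sum_iu_i^*u_i=\sum_iv_i^*v_i=\Sigma.\]
We also use the numbers
\begin{gather*}
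f_i=|u_i|^2,\qquad g_i=|v_i|^2,\qquad t_i=\frac{f_i+g_i}{2},\\
\ell_i=\frac{|x_i|^2+|y_i|^2}{2},\qquad\mu_i=\frac{p_i(1-p_i)}{\lambda^2}.
\end{gather*}
Note that $\sum f_i=\sum g_i=\sum t_i=1$ and $\sum\ell_i=r$. We shall bound the rank by bounding each $\ell_i$.

The first lemma is the usual optimality condition; compare the description of minimal Hermitian matrices in \cite{andruchow}.

\begin{lemma}\label{cert}
There is a matrix $W$ over $\F$ such that $WY=X$, $W^*X=Y$ and
\[W_{ij}=\lambda^{-1}\sqrt{p_ip_j}\,\sgn a_{ij}\qquad(i\neq j).\]
Moreover, for every $i$,
\begin{gather}
\sum_j\sqrt{p_ip_j}\,(|a_{ij}|+|a_{ji}|)=2\lambda t_i,\label{rows}\\
\sum_{j,l\neq i}\sqrt{p_jp_l}\,|a_{jl}|=\lambda(1-2t_i),\qquad\norm{A^{(i)}}_1\leq1-t_i.\label{delete}
\end{gather}
\end{lemma}

\begin{proof}
Let $T=[\lambda^{-1}\sqrt{p_ip_j}\sgn a_{ij}]$. For $B\in\mathcal Z_n(\F)$ we have $\langle T,B\rangle\leq\lambda^{-1}\Phi_p(B)\leq\norm{B}_1$, with equality at $A$. By the Hahn--Banach theorem there is $W$ with $\norm{W}_\infty\leq1$ and $W-T$ diagonal. Now
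\[1=\langle W,A\rangle=\sum_{l=1}^r\sigma_l\operatorname{Re}(X^*WY)_{ll},\qquad\sum_l\sigma_l=1,\]
so $\operatorname{Re}(X^*WY)_{ll}=1$ for every $l$. Since $W$ is a contraction and the columns of $X,Y$ are unit vectors, $WY=X$ and $W^*X=Y$.

It follows that $AW^*=X\Sigma X^*$ and $W^*A=Y\Sigma Y^*$. Adding the $(i,i)$ entries of these identities gives \eqref{rows}, and hence the equality in \eqref{delete}. Finally $A^{(i)}=[u_jv_l^*]_{j,l\neq i}$ has trace norm at most $\sqrt{(1-f_i)(1-g_i)}\leq1-t_i$.
\end{proof}

Put $w_i=|W_{ii}|$. Row by row, the identities $WY=X$ and $W^*X=Y$ say
\begin{equation}\label{stat}
x_i-W_{ii}y_i=\sum_{j\neq i}W_{ij}y_j,\qquad
y_i-\overline{W_{ii}}\,x_i=\sum_{j\neq i}\overline{W_{ji}}\,x_j.
\end{equation}
We estimate the right sides in two different ways.

\begin{lemma}\label{bessel}
If $k>0$ and $k\sigma_1\leq1$, then for every $i$ we have $\ell_i\geq kt_i$ and
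\[(1-w_i)^2(\ell_i-kt_i)+(1+w_i^2)\,kt_i\leq\mu_i.\]
\end{lemma}

\begin{proof}
The matrices $X,Y$ are contractions, and both $\sum_{j\neq i}|W_{ij}|^2$ and $\sum_{j\neq i}|W_{ji}|^2$ are at most $\mu_i$. So \eqref{stat} gives
\[|x_i-W_{ii}y_i|^2+|y_i-\overline{W_{ii}}\,x_i|^2\leq2\mu_i.\]
Write $|x|^2=k|x\Sigma^{1/2}|^2+[x]^2$, where $[x]=|x(I_r-k\Sigma)^{1/2}|$ is a seminorm. Then $[x_i]^2+[y_i]^2=2(\ell_i-kt_i)$, so $\ell_i\geq kt_i$. Since $u_i\perp v_i$, the first part of this decomposition contributes $2(1+w_i^2)kt_i$ to the left side above. The second contributes at least
\[([x_i]-w_i[y_i])^2+([y_i]-w_i[x_i])^2\geq(1-w_i)^2([x_i]^2+[y_i]^2).\qedhere\]
\end{proof}

To make use of Lemma \ref{bessel} we need to know that $\sigma_1$ is not much larger than $\frac12$. This will come from the second estimate. Given a unit vector $e\in\F^r$, write
\[|u_je^*|^2=f_j\alpha_j,\qquad|v_je^*|^2=g_j\beta_j,\]
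with $\alpha_j=0$ if $u_j=0$, and $\beta_j=0$ if $v_j=0$. Since $u_j\perp v_j$, we have
\begin{equation}\label{ab}
\alpha_j,\beta_j\geq0,\qquad\alpha_j+\beta_j\leq1,\qquad\sum_jf_j\alpha_j=\sum_jg_j\beta_j=e\Sigma e^*.
\end{equation}

\begin{lemma}\label{balance}
Suppose that all $t_j$ are positive, and put $\gamma_j=g_j/(2t_j)$. Then for every $i$,
\[f_i+w_i^2g_i\leq\frac{p_i}{\lambda^2}\sum_{j\neq i}p_j\gamma_j,\qquad
g_i+w_i^2f_i\leq\frac{p_i}{\lambda^2}\sum_{j\neq i}p_j(1-\gamma_j).\]
In particular,
\begin{equation}\label{tw}
2t_i(1+w_i^2)\leq\mu_i.
\end{equation}
\end{lemma}

\begin{proof}
For any unit vector $e$, the relations \eqref{ab} give
\[\sum_j2t_j\beta_j=\sum_jf_j\beta_j+\sum_jg_j\beta_j=\sum_jf_j(\beta_j+\alpha_j)\leq1.\]
Multiply the first identity in \eqref{stat} by $\Sigma^{1/2}e^*$. By the Cauchy--Schwarz inequality,
\[|(u_i-W_{ii}v_i)e^*|^2\leq\Big(\sum_{j\neq i}|W_{ij}|\sqrt{\gamma_j}\sqrt{2t_j\beta_j}\Big)^2\leq\sum_{j\neq i}|W_{ij}|^2\gamma_j.\]
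The maximum of the left side over $e$ is $f_i+w_i^2g_i$. This proves the first inequality. The second follows in the same way with $u$ and $v$ interchanged, and \eqref{tw} is the sum of the two.
\end{proof}

\begin{corollary}\label{small}
If all $t_i$ are positive, then $\lambda^2\leq\frac{n-1}{2n}$, and equality implies $r\leq2$.
\end{corollary}

\begin{proof}
Summing \eqref{tw} gives $2+2\sum_it_iw_i^2\leq\sum_i\mu_i\leq\frac{n-1}{n\lambda^2}$. If $\lambda^2=\frac{n-1}{2n}$, then all $w_i$ vanish, and Lemma \ref{bessel} gives $r=\sum\ell_i\leq\sum\mu_i\leq2$.
\end{proof}

\section{Real matrices}\label{realsec}

Let $n>1$. The vectors $s=(\sin\frac{j\pi}n)_{j=1}^n$ and $c=(\cos\frac{j\pi}n)_{j=1}^n$ are orthogonal with squared length $\frac n2$, and $S_n=s^Tc-c^Ts$. From this and the equality case of Lemma \ref{circle},
\begin{equation}\label{Sn}
\norm{S_n}_1=n,\qquad\norm{S_n}_{(1)}=n^2c_n.
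\end{equation}
We prove a weighted form of Theorem \ref{real}, because the freedom to vary the weights determines the numbers $t_i$.

\begin{proposition}\label{weighted}
For every probability vector $p$ and every $A\in\mathcal Z_n(\R)$,
\[\Phi_p(A)\leq c_n\norm{A}_1.\]
If $n\geq3$ and equality holds with $A\neq0$, then $p$ is uniform and $A$ has the form stated in Theorem \ref{real}.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n>1$. By compactness, we can choose $(p,A)$ to maximize $\Phi_p(A)$ over all probability vectors $p$ and all $A\in\mathcal Z_n(\R)$ with $\norm{A}_1=1$. Fix any such pair, and call the maximum $\lambda$. By \eqref{Sn}, $\lambda\geq c_n>c_{n-1}$. If some $p_i$ were zero, the induction hypothesis for $A^{(i)}$ would give $\lambda\leq c_{n-1}$. So all $p_i$ are positive and Section \ref{extsec} applies.

\medskip\noindent\textbf{Step 1.} \emph{$t_i=p_i$ for all $i$.}

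The vector $(\sqrt{p_i})_i$ is a local maximum, on the unit sphere, of the quadratic form with matrix $[\frac12(|a_{ij}|+|a_{ji}|)]$. It is therefore an eigenvector, with eigenvalue $\lambda$. Comparison with \eqref{rows} gives $t_i=p_i$.

For $n=2,3$ we have $c_n^2=\frac{n-1}{2n}$, so Corollary \ref{small} already yields $r\leq2$. In Steps 2--4 we assume $n\geq4$, and we put $m=2.47>\pi^2/4$.

\medskip\noindent\textbf{Step 2.} \emph{For all $i$,}
\begin{equation}\label{mbound}
\lambda^{-2}\big(1-\tfrac58p_i\big)\leq m.
\end{equation}

Apply the induction hypothesis to $A^{(i)}$ with the weights $p_j/(1-p_i)$. By \eqref{delete} and Step 1,
\[\lambda(1-2p_i)\leq c_{n-1}(1-p_i)^2.\]
We have $\frac\pi2c_n=h(\frac{\pi}{2n})$, where $h(x)=x\cot x=1-\frac{x^2}{3}-\frac{x^4}{45}-\cdots$ has no positive Taylor coefficient after the first. Hence
\[\Big(\frac{p_i}{1-p_i}\Big)^2\geq1-\frac{c_{n-1}}{c_n}\geq\frac\pi2(c_n-c_{n-1})\geq\frac{\pi^2(2n-1)}{12\,n^2(n-1)^2}.\]
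For $n=4$ this gives $\frac{p_i}{1-p_i}>0.199$, so $p_i>0.165$. For $n\geq5$ it gives $\frac{p_i}{1-p_i}>\frac{2.64}{n^2-n}$, so $p_i>\frac{2.64}{n^2-n+2.64}$. In both cases $p_i>2.64/n^2$, and thus $\frac58p_i>\frac{1.65}{n^2}>\frac{\pi^2}{6n^2}$. Finally, the inequality $\cot^2x\geq x^{-2}-\frac23$ on $(0,\frac\pi2)$ shows that
\[\lambda^2\geq c_n^2\geq\frac4{\pi^2}\Big(1-\frac{\pi^2}{6n^2}\Big)\geq\frac4{\pi^2}\Big(1-\frac58p_i\Big),\]
which proves \eqref{mbound}.

In particular $\mu_i\leq mp_i$. By \eqref{tw}, $w_i^2\leq\frac m2-1<\frac14$. Define $\omega\in[0,\frac12)$ by $\omega^2=\sum_ip_iw_i^2$.

\medskip\noindent\textbf{Step 3.} \emph{$\sigma_1\leq0.6175-0.3825\,\omega^2$.}

Let $F_i=\max(f_i,g_i)$ and $G_i=\min(f_i,g_i)$, so that $F_i+G_i=2p_i$. By Step 1, $p_j\gamma_j=g_j/2$ and $p_j(1-\gamma_j)=f_j/2$. Thus Lemma \ref{balance} gives
\begin{equation}\label{FG}
F_i+w_i^2G_i\leq\frac{p_i}{2\lambda^2}(1-G_i).
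\end{equation}
Since $\lambda^{-2}\leq c_4^{-2}=48-32\sqrt2<\frac{11}4$, we get $F_i\leq\frac{11}8p_i$, that is, $G_i\geq\frac58p_i$. Now \eqref{FG} and \eqref{mbound} give $F_i+w_i^2G_i\leq1.235\,p_i$. This implies $G_i\geq0.765\,p_i$, and then
\[F_i\leq(1.235-0.765\,w_i^2)\,p_i.\]
Taking $e=(1,0,\dots,0)$ in \eqref{ab}, we obtain
\[2\sigma_1=\sum_i(f_i\alpha_i+g_i\beta_i)\leq\sum_iF_i\leq1.235-0.765\,\omega^2.\]

\medskip\noindent\textbf{Step 4.} \emph{$r\leq2$.}

Fix $k=1.619+\omega^2$. Since $1.619\cdot0.6175<1$ and $1.619\cdot0.3825>0.6175$, Step 3 gives $k\sigma_1\leq1$. Lemma \ref{bessel} then shows that
\[\ell_i\leq p_i\,\phi(w_i),\qquad\text{where}\quad\phi(w)=\frac{m-2kw}{(1-w)^2}.\]
Put $b=m-k$, so that $0<b<1<\frac34k$. For $0<w<1$,
\[\frac{\phi'(w)}{2w}=\frac{b-kw}{w(1-w)^3},\qquad
\frac{d}{dw}\,\frac{\phi'(w)}{2w}=-\frac{b(1-2w)^2+(3k-4b)w^2}{w^2(1-w)^4}<0.\]
So $\phi(w)$ is a concave function of $w^2$ on $[0,1)$, and Jensen's inequality gives $r=\sum_i\ell_i\leq\phi(\omega)$. Using $\omega^3-\frac\omega3+\frac2{27}=(\omega-\frac13)^2(\omega+\frac23)\geq0$, we find
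\begin{align*}
(1-\omega)^2(3-\phi(\omega))&=0.53-2.762\,\omega+3\omega^2+2\omega^3\\
&\geq0.38-2.1\,\omega+3\omega^2\\
&=3(\omega-0.35)^2+0.0125>0.
\end{align*}
Hence $r<3$.

\medskip\noindent\textbf{Step 5.} \emph{$\lambda=c_n$, and the equality case.}

For every $n>1$ we may now regard $u_i,v_i$ as orthogonal vectors in $\R^2$. So there are angles $\theta_i$ with
\[u_i=\pm\sqrt{f_i}\,(\cos\theta_i,\sin\theta_i),\qquad v_i=\pm\sqrt{g_i}\,(-\sin\theta_i,\cos\theta_i),\]
and $|a_{ij}|=\sqrt{f_ig_j}\,|\sin(\theta_i-\theta_j)|$. By the Cauchy--Schwarz inequality and Step 1,
\begin{equation}\label{cs}
\sqrt{f_ig_j}+\sqrt{g_if_j}\leq2\sqrt{p_ip_j}.
\end{equation}
Together with Lemma \ref{circle}, this gives
\[\lambda\leq\sum_{i,j}p_ip_j|\sin(\theta_i-\theta_j)|\leq c_n.\]
So $\lambda=c_n$, and equality holds throughout. Therefore $p$ is uniform and the $\theta_i$ are equally spaced modulo $\pi$. Also \eqref{cs} is an equality for $i\neq j$, which means that $f_i=g_j$. For $n\geq3$ this forces $f_i=g_i=\frac1n$ for all $i$, and so $A=\frac1nD_1PS_nP^TD_2$.
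\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Take $p_i=\frac1n$ in Proposition \ref{weighted}. The listed matrices do give equality, by \eqref{Sn} and because neither norm changes when rows or columns are permuted or negated.
\end{proof}

\section{Complex matrices}\label{complexsec}

Over $\C$, matrices of rank two lead to a sphere instead of a circle.

\begin{lemma}\label{ranktwo}
For $n>1$, the maximum of $\norm{A}_{(1)}/\norm{A}_1$ over the nonzero $A\in\mathcal Z_n(\C)$ of rank at most two is $\Lambda_n$.
\end{lemma}

\begin{proof}
As $\zeta$ runs over the unit vectors of $\C^2$, the matrices $z=\zeta^*\zeta/\sqrt2$ fill a sphere of diameter one (the Bloch sphere) in the three-dimensional affine space of Hermitian matrices of trace $1/\sqrt2$. Identify this sphere with $\Sp$. If $\zeta^\perp$ denotes a unit vector orthogonal to $\zeta$, then
\[|z_i-z_j|^2=1-|\zeta_i\zeta_j^*|^2=|\zeta_i(\zeta_j^\perp)^*|^2.\]

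Let $A\in\mathcal Z_n(\C)$ have rank at most two and $\norm{A}_1=1$. Its singular value decomposition gives $a_{ij}=u_iv_j^*$, with $u_i\perp v_i$ in $\C^2$ and $\sum|u_i|^2=\sum|v_i|^2=1$. Choose $\zeta_i$ with $u_i\in\C\zeta_i$ and $v_i\in\C\zeta_i^\perp$. The spectral norm of a symmetric nonnegative matrix is its largest eigenvalue, so
\[\norm{A}_{(1)}=\sum_{i,j}|u_i||v_j||z_i-z_j|\leq\Lambda_n.\]
Conversely, take points $z_i$ attaining $\Lambda_n$ and a corresponding nonnegative unit eigenvector $q$. The matrix with entries $q_iq_j\,\zeta_i(\zeta_j^\perp)^*$ has zero diagonal, rank at most two, trace norm at most one, and entry-wise $L^1$-norm $\Lambda_n$.
\end{proof}

We also need the following geometric estimates, which are proved in Section \ref{spheresec}.

\begin{lemma}\label{sphere}
The numbers $\Lambda_n$ satisfy:
\begin{enumerate}
\item[(a)] $\Lambda_n\leq\frac{2n}3$ for all $n$;
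\item[(b)] $\Lambda_{n-1}\leq\frac{n}{n+1}\Lambda_n$ for $n\geq2$;
\item[(c)] $\Lambda_n\geq\sqrt{n(n-1)/2}$ for $n\leq4$, and $\Lambda_n\geq\frac{2n}3-\frac14$ for $n\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{complex}]
We prove $\norm{A}_{(1)}\leq\Lambda_n\norm{A}_1$ on $\mathcal Z_n(\C)$ by induction, starting from the trivial case $n=1$. For $n>1$, let $A$ be any matrix maximizing $\norm{A}_{(1)}$ in $\mathcal Z_n(\C)$ subject to $\norm{A}_1=1$, and put $L=\norm{A}_{(1)}$. By Lemma \ref{ranktwo}, $L\geq\Lambda_n$, and it suffices to show that $r\leq2$. We use Section \ref{extsec} with
\[p_i=\frac1n,\qquad\lambda=\frac Ln,\qquad\mu_i=\frac{n-1}{L^2}.\]

\medskip\noindent\textbf{Step 1.} \emph{$t_i\geq\frac1{n+2}$ for all $i$.}

By \eqref{delete}, the induction hypothesis and Lemma \ref{sphere}(b),
\[L(1-2t_i)\leq\Lambda_{n-1}(1-t_i)\leq\frac{n}{n+1}L(1-t_i),\]
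which rearranges to the claim.

If $n\leq4$, then Lemma \ref{sphere}(c) and Corollary \ref{small} give $L=\Lambda_n=\sqrt{n(n-1)/2}$ and $r\leq2$. From now on let $n\geq5$, and put $m=\frac94-\frac1{2n}$. Lemma \ref{sphere}(c) gives $L^2\geq\frac49n(n-\frac34)$, so
\begin{equation}\label{mc}
n\mu_i=\frac{n(n-1)}{L^2}\leq\frac94\Big(1-\frac1{4n-3}\Big)\leq m.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{$\sigma_1\leq\frac9{16}$.}

By \eqref{tw}, $2t_i\leq(n-1)/L^2$. Hence $\gamma_i\geq L^2g_i/(n-1)$ and $1-\gamma_i\geq L^2f_i/(n-1)$. With $\Gamma=\sum_j\gamma_j$, Lemma \ref{balance} now implies
\begin{equation}\label{PQ}
f_i+\frac{g_i}{n-1}\leq\frac{\Gamma}{L^2},\qquad g_i+\frac{f_i}{n-1}\leq\frac{n-\Gamma}{L^2}.
\end{equation}
Take $e=(1,0,\dots,0)$ in \eqref{ab}. The expression $\sum_if_i\delta_i-\sum_ig_i(1-\delta_i)$ is nonpositive for $\delta_i=\alpha_i$ and nonnegative for $\delta_i=1-\beta_i$. By continuity there are $\delta_i\in[\alpha_i,1-\beta_i]$ such that
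\[s:=\sum_if_i\delta_i=\sum_ig_i(1-\delta_i)\geq\sigma_1.\]
Then $\sum_ig_i\delta_i=\sum_if_i(1-\delta_i)=1-s$. Put $\Delta=\sum_i\delta_i$, and sum the two inequalities \eqref{PQ} with weights $\delta_i$ and $1-\delta_i$, respectively. We obtain
\[s+\frac{1-s}{n-1}\leq\frac{\min\{\Gamma\Delta,\,(n-\Gamma)(n-\Delta)\}}{L^2}\leq\frac{n^2}{4L^2},\]
because the product of the two numbers in the minimum is at most $(n^2/4)^2$. Multiplying by $n-1$ and using \eqref{mc} gives
\[(n-2)s\leq\frac{nm}4-1=\frac9{16}(n-2).\]

\medskip\noindent\textbf{Step 3.} \emph{$r\leq2$.}

Apply Lemma \ref{bessel} with $k=\frac{16}9$, and write $\tau_i=kt_i>0$ and $d_i=\ell_i-\tau_i\geq0$. The minimum of $(1-w)^2d_i+w^2\tau_i$ over $w\in\R$ is $d_i\tau_i/\ell_i$. Therefore
\[\tau_i+\frac{d_i\tau_i}{\ell_i}\leq\frac mn.\]
We use this inequality twice. First, together with Step 1, it gives
\[\frac{d_i}{\ell_i}\leq\kappa:=\frac{m(n+2)}{nk}-1=\frac{17}{64}+\frac9{4n}-\frac9{16n^2}<1.\]
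Second, it gives
\[\ell_i-\frac mn\leq d_i-\frac{d_i\tau_i}{\ell_i}=\frac{d_i^2}{\ell_i}\leq\kappa d_i.\]
Summing over $i$, we get $r-m-\kappa(r-k)\leq0$. The left side is an increasing function of $r$, and its value at $r=3$ is
\[\frac{245}{576}-\frac9{4n}+\frac{11}{16n^2}.\]
This equals $\frac{41}{14400}$ for $n=5$, and it is positive for $n\geq6$ since then $\frac9{4n}\leq\frac{216}{576}$. Hence $r<3$.

Thus $L=\Lambda_n$, and every extremal matrix has rank at most two. The remaining assertions follow from Lemma \ref{sphere}.
\end{proof}

\section{The dual version}\label{dualsec}

The passage to the dual statement is the one used in \cite{ein}, phrased here in terms of quotient norms.

\begin{proof}[Proof of Theorem \ref{dual}]
Since $\mathcal D_n(\F)^\perp=\mathcal Z_n(\F)$, the duality formula for the distance to a subspace reads
\[\min_{D\in\mathcal D_n(\F)}\norm{A-D}_\infty=\max\{\langle A,B\rangle:B\in\mathcal Z_n(\F),\ \norm{B}_1\leq1\}.\]
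If $A=A^T$, then replacing $B$ by $\frac12(B+B^T)$ preserves $\langle A,B\rangle$ and does not increase the trace norm. So in that case we may take $B$ symmetric. In each case, Theorem \ref{sym}, \ref{real} or \ref{complex} gives
\[\langle A,B\rangle\leq\norm{B}_{(1)}\max_{i\neq j}|a_{ij}|\leq K\max_{i\neq j}|a_{ij}|.\]
For sharpness, choose $B$ in the relevant class with zero diagonal, $\norm{B}_1=1$ and $\norm{B}_{(1)}=K$. The matrix $A=[\sgn b_{ij}]$ lies in the same class, its entries have modulus at most one, and its distance from $\mathcal D_n(\F)$ is at least $\langle A,B\rangle=K$.
\end{proof}

\section{Proof of Lemma \ref{sphere}}\label{spheresec}

\begin{proof}[Proof of Lemma \ref{sphere}]
Let $\nu_0$ be the uniform probability measure on $\Sp$. The squared distance from a fixed point of $\Sp$ to a $\nu_0$-random point is uniformly distributed on $[0,1]$. So the mean distance is $\frac23$.

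(a) We use the classical fact that $\iint|z-z'|\,d\nu(z)\,d\nu(z')\leq0$ for every compactly supported signed measure $\nu$ on $\R^3$ of total mass zero (cf.\ \cite{bjorck}). For $\nu=\sum_iq_i\delta_{z_i}-(\sum_iq_i)\nu_0$, where $\delta_z$ is the point mass at $z$, it gives
\begin{equation}\label{energy}
\sum_{i,j}q_iq_j|z_i-z_j|\leq\frac23\Big(\sum_iq_i\Big)^2.
\end{equation}
For a unit vector $q\in\R^n$ the right side is at most $\frac{2n}3$.

(b) Take points $z_1,\dots,z_{n-1}$ attaining $\Lambda_{n-1}$, with a nonnegative unit eigenvector $q$. By averaging, some $z_n\in\Sp$ satisfies
\[b:=\sum_{i<n}q_i|z_i-z_n|\geq\frac23\sum_{i<n}q_i.\]
Then $b^2\geq\frac23\Lambda_{n-1}$ by \eqref{energy}. Compress the distance matrix of $z_1,\dots,z_n$ to the span of $(q,0)$ and $(0,\dots,0,1)$. The result is $\left[\begin{smallmatrix}\Lambda_{n-1}&b\\b&0\end{smallmatrix}\right]$, and its eigenvalues are at most $\Lambda_n$. Hence
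\[\Lambda_n(\Lambda_n-\Lambda_{n-1})\geq b^2\geq\frac23\Lambda_{n-1}.\]
By (a), this gives $\Lambda_n-\Lambda_{n-1}\geq\Lambda_{n-1}/n$.

(c) For any points we have $\Lambda_n\geq\frac1n\sum_{i,j}|z_i-z_j|$. For $2\leq n\leq4$, the vertices of a regular simplex inscribed in $\Sp$ and concentric with it are at mutual distance $\sqrt{n/(2n-2)}$. This proves the first bound.

For the second, call $\frac23n^2-\sum_{i,j}|z_i-z_j|$ the \emph{deficit} of a configuration of $n$ points. We need configurations of deficit at most $\frac n4$. Given two configurations, rotate one of them uniformly at random. Every distance between the two then has mean $\frac23$, so for some rotation the deficit of the union is at most the sum of the two deficits. Direct computation gives the following values.
\[
\begin{array}{c|l|c|c}
n&\text{configuration}&\sum_{i,j}|z_i-z_j|&\text{deficit}\\ \hline
3&\text{equilateral triangle on the equator}&3\sqrt3&<0.81\\
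4&\text{regular tetrahedron}&4\sqrt6&<0.87\\
5&\text{that triangle and the two poles}&2+6\sqrt2+3\sqrt3&<0.99\\
6&\text{regular octahedron}&6+12\sqrt2&<1.03
\end{array}
\]
This settles $n=4,5,6$. For $n=7$, a triangle and a tetrahedron give a deficit below $1.68<\frac74$. Every larger $n$ is reached from one of these four cases by adding tetrahedra.
\end{proof}

\begin{thebibliography}{AEKN20}

\bibitem[AEKN20]{akbari}
S.~Akbari, M.~Einollahzadeh, M.~M. Karkhaneei and M.~A. Nematollahi,
Proof of a conjecture on the Seidel energy of graphs,
\emph{European J. Combin.} 86 (2020), 103078.

\bibitem[ALRV11]{andruchow}
E.~Andruchow, G.~Larotonda, L.~Recht and A.~Varela,
A characterization of Hermitian matrices with variable diagonal and smallest operator norm,
arXiv:1104.3841.

\bibitem[Bha97]{bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem[Bj\"o56]{bjorck}
G.~Bj\"orck,
Distributions of positive mass, which maximize a certain generalized energy integral,
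\emph{Ark. Mat.} 3 (1956), 255--269.

\bibitem[CL10]{chalmers}
B.~L. Chalmers and G.~Lewicki,
A proof of the Gr\"unbaum conjecture,
\emph{Studia Math.} 200 (2010), 103--129.

\bibitem[Ein23]{ein}
M.~Einollahzadeh,
Minimum trace norm of real symmetric and Hermitian matrices with zero diagonal,
arXiv:2309.14958.

\bibitem[EN24]{short}
M.~Einollahzadeh and M.~A. Nematollahi,
A short proof of Haemers' conjecture on the Seidel energy of graphs,
\emph{Linear Algebra Appl.} (2024).

\bibitem[FT56]{fejes}
L.~Fejes T\'oth,
On the sum of distances determined by a pointset,
\emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 397--401.

\bibitem[Hae12]{haemers}
W.~H. Haemers,
Seidel switching and graph energy,
\emph{MATCH Commun. Math. Comput. Chem.} 68 (2012), 653--659.

\bibitem[HJ13]{horn}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Sto73]{stolarsky}
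K.~B. Stolarsky,
Sums of distances between points on a sphere II,
\emph{Proc. Amer. Math. Soc.} 41 (1973), 575--582.

\end{thebibliography}

\end{document}
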